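\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\De}{\Delta}
\newcommand{\GL}{{\rm GL}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\CC}{{\mathbb C}}

\begin{document}
\title[Metabelian twisted Alexander polynomials]{Metabelian representations and twisted Alexander polynomials: short proofs of two theorems of Boden and Friedl}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boden and Friedl answered Wada's question on twisted Alexander polynomials of tensor products and settled the conjectures of Hirasawa and Murasugi. We give short proofs of both theorems, working directly from Wada's definition. Both counterexamples are computed by hand. One is a connected sum of three trefoils, and the other is the torus knot $T(4,p)$ for any odd prime $p$.
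\end{abstract}

\maketitle

%==========================================================
\section{Introduction}

Let $\pi_K$ be the group of an oriented knot $K\subset S^3$, and let $\pi_K^{(2)}$ be its second commutator subgroup. A representation of $\pi_K$ is \emph{metabelian} if it is trivial on $\pi_K^{(2)}$. Following Lin \cite{Li01}, Wada \cite{Wa94} attached to each representation $\al\colon\pi_K\to\GL(d,\CC)$ a rational function $\De_K^\al(t)$, the twisted Alexander polynomial. In \cite{BF14}, Boden and Friedl proved two theorems about this invariant for metabelian $\al$. This note gives simpler proofs of both.

%==========================================================
\subsection{Wada's question}

Wada asked whether $\De_K^{\al\otimes\be}$ can be recovered from $\De_K^\al$ and $\De_K^\be$. By \cite[Theorem~1]{BF14} it cannot, even if the metabelian quotient of the knot group is given as well. We prove that theorem in the following explicit form.

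\begin{thm}\label{thm:wada}
Let each of $K$ and $K'$ be a connected sum of three trefoils, of any handedness. There are a meridian-preserving isomorphism
\[ \Phi\colon \pi_K/\pi_K^{(2)}\to\pi_{K'}/\pi_{K'}^{(2)} \]
and irreducible metabelian representations $\al',\be'\colon\pi_{K'}\to{\rm U}(2)$ such that $\al=\al'\circ\Phi$ and $\be=\be'\circ\Phi$ satisfy
\[ \De_K^\al(t)=\De_{K'}^{\al'}(t)\quad\text{and}\quad \De_K^\be(t)=\De_{K'}^{\be'}(t), \]
whereas $\De_K^{\al\otimes\be}(t)$ and $\De_{K'}^{\al'\otimes\be'}(t)$ are different, even up to units of $\CC[t^{\pm1}]$.
\end{thm}

The knots may be taken distinct (with different signatures, say) or equal.

The proof in \cite{BF14} builds two satellite knots. It applies a Mayer--Vietoris formula for torsion, analyses the branched covers of the trefoil, and takes the companions $9_{30}$ and $11a359$ from the knot tables. We keep the knot group fixed and let $\Phi$ be a change of basis in the Alexander module. The invariant will depend only on the number of nonzero coordinates of a vector in $\FF_3^3$. These numbers for $c$ and $d$ do not determine the numbers for $c\pm d$, and the theorem follows. The only twisted determinants we evaluate have size two.

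%==========================================================
\subsection{The Hirasawa--Murasugi conjectures}

These conjectures \cite{HM09,HM09b} concern permutation representations of two families of groups.

For a prime $p$ and $n\ge2$, put $A_{p,n}=\FF_p[s]/(\phi_n(s))$, where $\phi_n$ is the $n$-th cyclotomic polynomial. The group $\ZZ/n\ltimes A_{p,n}$ acts on the set $A_{p,n}$ by the maps $a\mapsto s^ja+b$. Call the resulting integral permutation representation $\ga$.

For an odd prime $p$ and an integer $k$ of multiplicative order $m\geq2$ modulo $p$, put
\[ G(m,p|k)=\langle x,y\mid x^m=y^p=1,\ xyx^{-1}=y^k\rangle . \]
This group acts on $\FF_p$ by $x\cdot a=ka$ and $y\cdot a=a-1$, which gives a permutation representation $\varrho$. The dihedral group of order $2p$ is $D_p=G(2,p|{-1})$.

We state the conjectures as in \cite{BF14}. Here $\De_K(t)$ is the Alexander polynomial, and equalities are understood up to a factor $\pm t^i$.

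\medskip\noindent\textbf{Conjecture A.}
\emph{If $p\nmid n$, if $\phi_n$ is irreducible modulo $p$, and if $\al\colon\pi_K\to\ZZ/n\ltimes A_{p,n}$ is onto, then $\De_K^{\ga\circ\al}(t)=\frac{\De_K(t)}{1-t}F(t)$ for some $F\in\ZZ[t^n]$.}

\medskip\noindent\textbf{Conjecture A$'$.}
\emph{If $\al\colon\pi_K\to G(m,p|k)$ is onto, then $\De_K^{\varrho\circ\al}(t)=\frac{\De_K(t)}{1-t}F(t)$ for some $F\in\ZZ[t^m]$.}

\medskip\noindent\textbf{Conjecture B.}
\emph{If $p=2\ell+1$ is prime and $\al\colon\pi_K\to D_p$ is onto, then
\begin{enumerate}
\item $\De_K^{\varrho\circ\al}(t)=\frac{\De_K(t)}{1-t}f(t)f(-t)$ for some $f\in\ZZ[t]$;
\item $\De_K^{\varrho\circ\al}(t)\equiv\left(\frac{\De_K(t)}{1-t}\right)^{\ell+1}\left(\frac{\De_K(-t)}{1+t}\right)^{\ell}\pmod p$.
\end{enumerate}}

\medskip
The conditions $n,m\ge2$ are tacit in \cite{BF14}. They are needed, since otherwise the unknot would give $F=(1-t)/(1-t^p)$.

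The next result is \cite[Theorem~2]{BF14}, with parts (1) and (3) slightly strengthened.

\begin{thm}\label{thm:hm}
\leavevmode
\begin{enumerate}
\item Conjecture A is true, even without the irreducibility hypothesis.
\item Conjecture A$'$ is true.
\item For every odd prime $p$, the torus knot $T(4,p)$ violates Conjecture~B~(1).
\item Conjecture B (2) is true.
\end{enumerate}
\end{thm}

Boden and Friedl prove (1) by splitting $\ga$ into irreducible pieces and applying earlier results on irreducible metabelian representations. They leave (2) as an exercise. We obtain both parts at once from a fixed point count and one identity of determinants. The symmetry that produces a polynomial in $t^n$ is the one used in \cite{BF11}; see also \cite{HKL10}. According to \cite{BF14}, Hirasawa and Murasugi found an independent proof of (1), which we have not seen.

For (3), the example in \cite{BF14} is the knot $10_{164}$ with $p=3$, computed by machine from a presentation with eleven generators. Our example needs a single Fox derivative. Computations of this kind for torus knots are well known, see \cite{KM12,CKP19}, but we do not know of an earlier observation that they disprove Conjecture~B~(1). Our knots are not 2-bridge, and we say nothing about the 2-bridge case studied in \cite{HM09b,HS12}.

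Part (4) is proved in \cite{BF14}, and extended in \cite{MS23}, by triangularizing $\varrho$ modulo $p$ with binomial identities. We use instead the filtration by powers of the augmentation ideal. Ishikawa, Morifuji and Suzuki \cite[Section~3]{IMS26} use this filtration for regular representations, and we claim no new idea for this part.

%==========================================================
\subsection*{Organization of the paper}

Section~\ref{sec:tap} contains the facts we need about Wada's invariant, and Section~\ref{sec:metab} computes it for a sum of three trefoils. Theorem~\ref{thm:wada} is proved in Section~\ref{sec:wada}. Theorem~\ref{thm:hm} is proved in Section~\ref{sec:hm}, which depends only on Section~\ref{sec:tap}.

%==========================================================
\section{Twisted Alexander polynomials}\label{sec:tap}

\subsection{Definition and basic properties}

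Let $\theta\colon\pi_K\to\ZZ$ be the abelianization, with value $1$ on an oriented meridian. Fix a presentation
\[ \pi_K=\langle g_0,\dots,g_k\mid r_1,\dots,r_k\rangle\quad\text{with}\quad\theta(g_0)>0. \]
Unless we name another one, this is a Wirtinger presentation. Let $R$ be $\ZZ$ or a field, and let $\al\colon\pi_K\to\GL(d,R)$ be a representation. Extend $\Psi(g)=t^{\theta(g)}\al(g)$ linearly to the group ring $\ZZ[\pi_K]$. Wada's invariant is
\begin{equation}\label{eq:def}
\De_K^\al(t)=\frac{\det M}{\det\Psi(1-g_0)},\qquad
M=\left(\Psi\Big(\frac{\partial r_i}{\partial g_j}\Big)\right)_{1\le i,j\le k},
\end{equation}
where $\partial/\partial g_j$ is the Fox derivative. The denominator is a polynomial with constant term $1$. A different choice of presentation or of $g_0$ multiplies $\De_K^\al$ by a unit of $R[t^{\pm1}]$, by \cite{Wa94}. Once the choices are fixed we treat $\De_K^\al$ as a definite rational function. For the trivial representation $\ep$ of rank one, Fox's description of the Alexander polynomial reads $\De_K^\ep(t)=\De_K(t)/(1-t)$.

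\begin{lemma}\label{lem:basic}
For a fixed presentation the following hold.
\begin{enumerate}
\item Conjugate representations have the same invariant. If $\al$ is block triangular, then $\De_K^\al$ is the product of the invariants of its diagonal blocks.
\item If $z\in R^\times$, then the representation $g\mapsto z^{\theta(g)}\al(g)$ has invariant $\De_K^\al(zt)$.
\item If $R=\ZZ$, then reducing $\al$ modulo a prime $p$ reduces the numerator and denominator of \eqref{eq:def} modulo $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conjugating $\al$ conjugates both matrices in \eqref{eq:def}. If $\al$ is block triangular, then so is $\Psi(1-g_0)$, and so is $M$ after its rows and columns are reordered by the same permutation. Parts (2) and (3) are read off from the definition of $\Psi$.
\end{proof}

%==========================================================
\subsection{Denominators}

The next lemma is a variant of the column operation with which Wada \cite{Wa94} shows that the choice of $g_0$ is immaterial. He also has a polynomiality criterion involving $\det\Psi(1-h)$ for a single element $h$ of the commutator subgroup. We allow sums of terms $1-h$.

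\begin{lemma}\label{lem:denom}
If $u\in\ZZ[\pi_K]$ has coefficient sum zero, then
\[ \De_K^\al(t)\cdot\det\Psi(u)\in R[t^{\pm1}]. \]
\end{lemma}

\begin{proof}
Fox's fundamental formula \cite{Fo53} states that $w-1=\sum_j\frac{\partial w}{\partial g_j}(g_j-1)$ for every word $w$. Hence $u=\sum_{j=0}^kc_j(g_j-1)$ for some $c_j\in\ZZ[\pi_K]$. Let $N$ be the square block matrix with top row $(\Psi(c_j))_{0\le j\le k}$ and with further rows $(\Psi(\partial r_i/\partial g_j))_{0\le j\le k}$ for $i=1,\dots,k$. Since $r_i=1$ in $\pi_K$, the same formula gives
\[
N\begin{bmatrix}\Psi(g_0-1)&&&\\ \Psi(g_1-1)&1&&\\ \vdots&&\ddots&\\ \Psi(g_k-1)&&&1\end{bmatrix}
=\begin{bmatrix}\Psi(u)&*\\0&M\end{bmatrix}.
\]
Taking determinants, we get $\De_K^\al(t)\det\Psi(u)=\pm\det N$.
\end{proof}

%==========================================================
\section{Metabelian representations of a sum of trefoils}\label{sec:metab}

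\subsection{Dihedral representations}

The group of either trefoil is $\langle\mu,x\mid x\mu x=\mu x\mu\rangle$, where $\mu$ and $x$ are oriented meridians. By van Kampen's theorem, any connected sum $K$ of three trefoils has group
\begin{equation}\label{eq:pres}
\pi=\langle\mu,x_1,x_2,x_3\mid x_i\mu x_i=\mu x_i\mu,\ i=1,2,3\rangle .
\end{equation}
The elements $a_i=x_i\mu^{-1}$ lie in $\ker\theta=[\pi,\pi]$. In the generators $\mu,a_1,a_2,a_3$, the defining relations say that each $a_i$ is a solution of
\begin{equation}\label{eq:rel}
a\cdot\mu^2a\mu^{-2}=\mu a\mu^{-1}.
\end{equation}

Let $\omega=e^{2\pi i/3}$. For $c=(c_1,c_2,c_3)\in\FF_3^3$ define $\rho_c\colon\pi\to{\rm U}(2)$ by
\[
\rho_c(\mu)=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad
\rho_c(a_i)=\begin{bmatrix}\omega^{c_i}&0\\0&\omega^{-c_i}\end{bmatrix}.
\]
This respects \eqref{eq:rel} because $2c_i=-c_i$. The image lies in a copy of $D_3$, so $\rho_c$ is metabelian. If $c\ne0$ then $\rho_c$ is irreducible, since some $\rho_c(a_i)$ has two distinct eigenvalues and $\rho_c(\mu)$ exchanges the eigenlines.

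\begin{prop}\label{prop:weight}
If $c$ has exactly $w$ nonzero coordinates, then
\[ \De_K^{\rho_c}(t)=(1-t^2)^{2w-1}(1+t^2+t^4)^{3-w}. \]
\end{prop}

\begin{proof}
Use \eqref{eq:pres} with $g_0=\mu$, so that the denominator is $1-t^2$. The relator $x_i\mu x_i(\mu x_i\mu)^{-1}$ involves no other $x_j$, and its derivative with respect to $x_i$ is $1-\mu+x_i\mu=1-\mu+a_i\mu^2$. Thus $M$ is block diagonal, and its $i$-th block has determinant
\[
\det\begin{bmatrix}1+\omega^{c_i}t^2&-t\\-t&1+\omega^{-c_i}t^2\end{bmatrix}
=\begin{cases}1+t^2+t^4&\text{if }c_i=0,\\(1-t^2)^2&\text{if }c_i\neq0.\end{cases}\qedhere
\]
\end{proof}

This is an instance of the familiar product formula for connected sums; compare \cite{Ch14}.

%==========================================================
\subsection{Tensor products}

For $c,d\in\FF_3^3$ we have the classical decomposition
\begin{equation}\label{eq:tensor}
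\rho_c\otimes\rho_d\cong\rho_{c+d}\oplus\rho_{c-d}.
\end{equation}
Indeed, $\mu$ and the $a_i$ act by the matrices of $\rho_{c+d}$ on the pair $(e_1\otimes e_1,\,e_2\otimes e_2)$, and by those of $\rho_{c-d}$ on the pair $(e_1\otimes e_2,\,e_2\otimes e_1)$.

%==========================================================
\section{Wada's question}\label{sec:wada}

\begin{proof}[Proof of Theorem~\ref{thm:wada}]
Identify both knot groups with \eqref{eq:pres}, and put $\Gamma=\pi/\pi^{(2)}$. The group $[\Gamma,\Gamma]$ is abelian, so both sides of \eqref{eq:rel} are homomorphisms in the variable $a\in[\Gamma,\Gamma]$. The solutions therefore form a subgroup, and this subgroup contains $a_1,a_2,a_3$. It follows that
\[ \mu\mapsto\mu,\qquad a_1\mapsto a_1a_2^{-1},\qquad a_2\mapsto a_2,\qquad a_3\mapsto a_3a_2 \]
defines a homomorphism $\pi\to\Gamma$. As $\Gamma$ is metabelian, it descends to an endomorphism $\Phi$ of $\Gamma$. The same construction with $a_1\mapsto a_1a_2$ and $a_3\mapsto a_3a_2^{-1}$ gives its inverse. Evaluating on generators, we see that
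\[ \rho_{(c_1,c_2,c_3)}\circ\Phi=\rho_{(c_1-c_2,\,c_2,\,c_3+c_2)}. \]

Take $\al'=\rho_{(1,0,0)}$ and $\be'=\rho_{(1,1,0)}$. Then $\al=\rho_{(1,0,0)}$ and $\be=\rho_{(0,1,1)}$, so Proposition~\ref{prop:weight} gives $\De_K^\al=\De_{K'}^{\al'}$ and $\De_K^\be=\De_{K'}^{\be'}$. On the other hand, by \eqref{eq:tensor},
\[
\al\otimes\be\cong\rho_{(1,1,1)}\oplus\rho_{(1,-1,-1)},\qquad
\al'\otimes\be'\cong\rho_{(2,1,0)}\oplus\rho_{(0,-1,0)}.
\]
Lemma~\ref{lem:basic}(1) and Proposition~\ref{prop:weight} now give
\[
\De_K^{\al\otimes\be}(t)=(1-t^2)^{10},\qquad
\De_{K'}^{\al'\otimes\be'}(t)=(1-t^2)^4(1+t^2+t^4)^3 .
\]
These vanish to different orders at $t=1$, so they do not differ by a unit.
\end{proof}

\begin{remark}
The representations used in \cite{BF14} have determinant one. To achieve this here, multiply $\al,\be,\al',\be'$ by the character $g\mapsto(\sqrt{-1})^{\theta(g)}$, which is preserved by $\Phi$. They then take values in ${\rm SU}(2)$. By Lemma~\ref{lem:basic}(2) this only rescales $t$, so the conclusion is unchanged.
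\end{remark}

%==========================================================
\section{The Hirasawa--Murasugi conjectures}\label{sec:hm}

\subsection{Conjectures A and A$'$}

Both are special cases of the following statement.

\begin{prop}\label{prop:affine}
Let $A$ be a nonzero finite commutative ring with identity, and let $n\ge2$. Suppose that $\zeta\in A$ satisfies $\zeta^n=1$ and that $\zeta^j-1$ is a unit for $0<j<n$. Let $G$ be the group of maps $a\mapsto\zeta^ja+b$ of $A$, and let $\ga$ be its permutation representation on $\ZZ[A]$. Then for every epimorphism $\al\colon\pi_K\to G$,
\[ \De_K^{\ga\circ\al}(t)=\frac{\De_K(t)}{1-t}\,F(t)\quad\text{with}\quad F\in\ZZ[t^{\pm n}]. \]
\end{prop}

\begin{proof}
Let $I\subset\ZZ[A]$ consist of the elements with coefficient sum zero, and let $\de$ be the representation of $G$ on $I$. The action on $\ZZ[A]/I\cong\ZZ$ is trivial. By Lemma~\ref{lem:basic}(1), the factorization holds with $F=\De_K^{\de\circ\al}$.

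We first show that $F\in\ZZ[t^{\pm1}]$. The translation by $(\zeta-1)b$ is the commutator of multiplication by $\zeta$ and translation by $b$. Since $\zeta-1$ is a unit, every translation is a commutator. So for each $b\in A$ there is a commutator $h_b\in\pi_K$ such that $\al(h_b)$ is translation by $b$, and we have $\theta(h_b)=0$. The sum of all translations sends every basis element of $\ZZ[A]$ to the same vector, so it annihilates $I$. Hence, for the representation $\de\circ\al$,
\[ \Psi\Big(\sum_{b\in A}(1-h_b)\Big)=|A|\cdot{\rm id}, \]
and Lemma~\ref{lem:denom} gives $F\in\QQ[t^{\pm1}]$. The denominator in \eqref{eq:def} lies in $1+t\ZZ[t]$, so the Laurent expansion of $F$ at $0$ has integer coefficients. Thus $F\in\ZZ[t^{\pm1}]$.

It remains to see which powers of $t$ occur. Let $\lambda\colon G\to\CC^\times$ be the homomorphism sending the map $a\mapsto\zeta^ja+b$ to $e^{2\pi ij/n}$. The trace of $\de(g)$ is the number of fixed points of $g$, minus one. If $\lambda(g)\ne1$, then $g$ has exactly one fixed point because $\zeta^j-1$ is a unit, so the trace is zero. Therefore $\de$ and $\lambda\otimes\de$ have the same character and are conjugate over $\CC$. Since $\al$ is onto, $\lambda(\al(g))=\eta^{\theta(g)}$ for some primitive $n$-th root of unity $\eta$. Lemma~\ref{lem:basic} now gives $F(\eta t)=F(t)$, so only powers of $t^n$ occur in $F$.
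\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hm}(1) and (2)]
For (2), apply the proposition with $A=\FF_p$, $\zeta=k$ and $n=m$. For (1), take $A=A_{p,n}$ and $\zeta=s$. As $p\nmid n$, the polynomial $s^n-1=\prod_{d\mid n}\phi_d(s)$ has no repeated root in $\overline{\FF}_p$, so every root of $\phi_n$ has order exactly $n$. Thus for $0<j<n$ the polynomial $s^j-1$ is coprime to $\phi_n$ and is a unit in $A$. In both cases, multiplying $F$ by a power of $t^n$ makes it an ordinary polynomial.
\end{proof}

%==========================================================
\subsection{Conjecture B (1)}

\begin{proof}[Proof of Theorem~\ref{thm:hm}(3)]
Write $p=2\ell+1$. The group of $K=T(4,p)$ is $\langle g_0,g_1\mid g_1^pg_0^{-4}\rangle$, with $\theta(g_0)=p$ and $\theta(g_1)=4$. The derivative of the relator with respect to $g_1$ is $1+g_1+\dots+g_1^{p-1}$. So for every representation $\be$,
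\[
\De_K^\be(t)=\frac{\det\big(1-t^{4p}\be(g_1)^p\big)}{\det\big(1-t^4\be(g_1)\big)\,\det\big(1-t^p\be(g_0)\big)}.
\]
Define an epimorphism $\al\colon\pi_K\to D_p$ by $g_0\mapsto x$ and $g_1\mapsto y$. As permutations of $\FF_p$, the element $y$ is a $p$-cycle, and $x$ has one fixed point and $\ell$ cycles of length two. A cycle of length $r$ in a permutation matrix $P$ contributes the factor $1-z^r$ to $\det(1-zP)$. Hence
\[
\De_K^{\varrho\circ\al}(t)=\frac{(1-t^{4p})^{p-1}}{(1-t^p)(1-t^{2p})^\ell},\qquad
\De_K^\ep(t)=\frac{1-t^{4p}}{(1-t^4)(1-t^p)}.
\]
Let $\xi$ be a primitive $4p$-th root of unity. These two functions vanish at $\xi$ to orders $p-1$ and $1$. Their quotient $F$ thus vanishes there to the odd order $p-2$.

Now $-\xi=\xi^{2p+1}$ is also a primitive $4p$-th root of unity, so it is conjugate to $\xi$ over $\QQ$. A nonzero $f\in\QQ[t^{\pm1}]$ therefore vanishes to the same order at $\xi$ and at $-\xi$, and $f(t)f(-t)$ vanishes to even order at $\xi$. So $F$ is not of the form $\pm t^if(t)f(-t)$.
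\end{proof}

\begin{remark}
For $p=3$ the knot is $8_{19}$, and $F(t)=(1-t^2)(1+t^2)^2(1-t^2+t^4)$. The obstruction is the last factor, which is even and irreducible and occurs only once.
\end{remark}

%==========================================================
\subsection{Conjecture B (2)}

\begin{proof}[Proof of Theorem~\ref{thm:hm}(4)]
Modulo $p$, the representation $\varrho$ acts on the ring
\[ V=\FF_p[s]/(s^p-1)=\FF_p[s]/\big((s-1)^p\big), \]
with $y$ acting as multiplication by $s^{-1}$ and $x$ as the ring automorphism $s\mapsto s^{-1}$. Since $x\cdot(s-1)=-s^{-1}(s-1)$, both preserve the ideals $V_i=(s-1)^iV$. For $0\le i\le 2\ell$ the quotient $V_i/V_{i+1}$ is a line on which multiplication by $s$ is the identity. So $y$ acts on this line by $1$ and $x$ acts by $(-1)^i$.

Because $\al$ is onto, it sends a meridian to a reflection. Thus $\pi_K$ acts on $V_i/V_{i+1}$ by $g\mapsto(-1)^{i\theta(g)}$. By Lemma~\ref{lem:basic},
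\[
\De_K^{\varrho\circ\al}(t)\equiv\prod_{i=0}^{2\ell}\De_K^\ep\big((-1)^it\big)
=\left(\frac{\De_K(t)}{1-t}\right)^{\ell+1}\left(\frac{\De_K(-t)}{1+t}\right)^{\ell}\pmod p.\qedhere
\]
\end{proof}

%==========================================================
\begin{thebibliography}{HKL10}

\bibitem[BF11]{BF11} H. U. Boden and S. Friedl, \emph{Metabelian ${\rm SL}(n,\CC)$ representations of knot groups, II: Fixed points}, Pacific J. Math. \textbf{249} (2011), 1--10.

\bibitem[BF14]{BF14} H. U. Boden and S. Friedl, \emph{Metabelian ${\rm SL}(n,\CC)$ representations of knot groups IV: twisted Alexander polynomials}, Math. Proc. Cambridge Philos. Soc. \textbf{156} (2014), 81--97; arXiv:1209.4244.

\bibitem[Ch14]{Ch14} J. Cho, \emph{Connected sum of representations of knot groups}, arXiv:1412.6970.

\bibitem[CKP19]{CKP19} A. Conway, M. H. Kim and W. Politarczyk, \emph{Non-slice linear combinations of iterated torus knots}, arXiv:1910.01368.

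\bibitem[Fo53]{Fo53} R. H. Fox, \emph{Free differential calculus. I. Derivation in the free group ring}, Ann. of Math. (2) \textbf{57} (1953), 547--560.

\bibitem[HKL10]{HKL10} C. Herald, P. Kirk and C. Livingston, \emph{Metabelian representations, twisted Alexander polynomials, knot slicing, and mutation}, Math. Z. \textbf{265} (2010), 925--949.

\bibitem[HM09]{HM09} M. Hirasawa and K. Murasugi, \emph{Twisted Alexander polynomials of 2-bridge knots associated to metabelian representations}, arXiv:0903.1689.

\bibitem[HM09b]{HM09b} M. Hirasawa and K. Murasugi, \emph{Twisted Alexander polynomials of 2-bridge knots associated to metacyclic representations}, arXiv:0903.0147.

\bibitem[HS12]{HS12} J. Hoste and P. D. Shanahan, \emph{Twisted Alexander polynomials of 2-bridge knots}, arXiv:1206.1894.

\bibitem[IMS26]{IMS26} K. Ishikawa, T. Morifuji and M. Suzuki, \emph{Twisted Alexander polynomials of a knot for group extensions}, arXiv:2605.13288.

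\bibitem[KM12]{KM12} T. Kitano and T. Morifuji, \emph{Twisted Alexander polynomials for irreducible ${\rm SL}(2,\CC)$-representations of torus knots}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{11} (2012), 395--406.

\bibitem[Li01]{Li01} X.-S. Lin, \emph{Representations of knot groups and twisted Alexander polynomials}, Acta Math. Sin. (Engl. Ser.) \textbf{17} (2001), 361--380.

\bibitem[MS23]{MS23} T. Morifuji and M. Suzuki, \emph{Twisted Alexander polynomials of knots associated to the regular representations of finite groups}, arXiv:2311.15484.

\bibitem[Wa94]{Wa94} M. Wada, \emph{Twisted Alexander polynomial for finitely presentable groups}, Topology \textbf{33} (1994), 241--256.

\end{thebibliography}

\end{document}
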